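\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Lemma}[thm]{Lemma}
\newtheorem{Proposition}[thm]{Proposition}
\newtheorem{Corollary}[thm]{Corollary}
\newtheorem*{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{Construction}[thm]{Construction}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\FF}{\mathcal{F}_{8,2\times\frac12(1,1,1)}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\dv}{div}

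\begin{document}

\title[Conjugate twisted cubics and genus $8$ Fano $3$-folds]{Genus $8$ Fano $3$-folds with two $\frac12(1,1,1)$-points: a short proof of rationality and K-stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Malbon, Massarenti and Zucconi proved that genus $8$ Fano $3$-folds with two points of type $\frac12(1,1,1)$ have a rational moduli space, and that the general one is K-stable. We give a short proof of both results. For the first, we write down eight free generators of the function field. For the second, we use a real quadric without real points to reduce the valuative criterion to the computation of the barycenter of a simplex.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

This paper gives a short proof of a theorem of Malbon, Massarenti and Zucconi on the moduli and the K-stability of a family of non-Gorenstein Fano $3$-folds.

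A complex $\QQ$-factorial terminal Fano $3$-fold $X$ is \emph{primary} if $-K_X$ generates the group of Weil divisors modulo numerical equivalence. Its \emph{genus} is $h^0(X,-K_X)-2$. By a theorem of Takagi \cite{Tak06}, the genus of a primary $X$ is at most $8$ when $X$ is not Gorenstein, has only cyclic quotient singularities, and has an anticanonical Du Val K3 surface. We consider the primary Fano $3$-folds of genus $8$ whose singular locus consists of two points of type $\frac12(1,1,1)$, and we write $\FF$ for their moduli space. Only its birational type matters here, so it may be taken to be any dense open part of the reduced moduli stack which is a variety. We will see that there is one.

These $3$-folds occur in Takagi's classification \cite{Tak02}, which links them to the quintic del Pezzo $3$-fold. In \cite{MMZ} they are built from two twisted cubics on a smooth quadric $Q\subset\PP^4$, and the following result is proved.

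\begin{mainthm}
The space $\FF$ is an irreducible rational variety of dimension $8$, and the Fano $3$-fold corresponding to a general point of it is K-stable.
\end{mainthm}

In \cite{MMZ} rationality comes from repeated use of the slice method, and K-stability is checked on a member with a dihedral group of automorphisms. There, the curve through the two singular points requires volume computations on two birational models and Zariski decompositions on a surface. The other invariant curves require a Noether--Lefschetz theorem and an estimate of Seshadri constants on K3 surfaces. The proof below uses none of these, and it treats all centers at once.

Here is the idea for rationality. The hyperplane sections spanned by the two cubics meet in a conic $C$, and each of them is naturally $C\times C$. The cubics thus become the graphs of two quadratic maps $C\to C$. Each map singles out a point of $C$. Once these two points are fixed, only a one-dimensional torus and an involution are left, and the invariants can be listed.

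For K-stability we take $Q=\{x_0^2+\dots+x_4^2=0\}$, a general twisted cubic on it, and the complex conjugate cubic. By Zhuang's criterion \cite{Zhu21} it suffices to test valuations invariant under conjugation. The center of such a valuation on $\Bl_CQ$ meets a real quadric surface through $C$ at some point $p$. As $Q$ has no real points, $p\ne\bar p$, and a real section which vanishes at $p$ vanishes equally at $\bar p$. This confines the vanishing orders of real anticanonical sections along a flag at $p$ to a simplex with barycenter $(\frac14,\frac34,\frac34)$. The simplex has room for a linear series of volume $18$, while $(-K_X)^3=15$. The proof then comes down to the inequality
$$
\frac{18}{15}\cdot\frac34=\frac9{10}<1 .
$$

Several ingredients come from earlier work. The description by two cubics is taken from \cite{MMZ}, as are the quadric fibration and the pencil of curves used in Lemma~\ref{lem:conic}. So is the plan of applying Zhuang's criterion to one member and concluding by openness. Real forms without real points were used to prove K-stability of smooth Fano $3$-folds in \cite{CLMP,ACKM}. Bases adapted to both a valuation and a flag are due to Abban and Zhuang \cite{AZ22}, who also exploit curves meeting the center in several points. The lattice point count is the one underlying Okounkov bodies \cite{LM09}. The Clebsch--Gordan decomposition was applied to moduli of self-maps of $\PP^1$ by West \cite{Wes}.

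Our input on the family is Takagi's link, recalled in Theorem~\ref{thm:takagi}. We use it in place of the construction by flops in \cite{MMZ}. We also deduce from it that $\FF$ is irreducible of dimension $8$, which is taken as known there. No result of \cite{MMZ} is used.

\subsection*{Summary of the paper}
Section~\ref{sec:cubics} passes from Takagi's link to pairs of twisted cubics, and Section~\ref{sec:rat} proves rationality. Section~\ref{sec:setup} describes the anticanonical sections of $X$ on the quadric. Section~\ref{sec:real} proves K-stability, first for a real member and then for the general one.

\section{From Fano $3$-folds to pairs of twisted cubics}\label{sec:cubics}

A \emph{pointed member} is a pair $(X,x)$, where $X$ is a $3$-fold of our family and $x$ is one of its two singular points. We keep the same name for a prime divisor and its strict transforms.

\begin{thm}[Takagi]\label{thm:takagi}
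Pointed members exist. If $(X,x)$ is one, then $(-K_X)^3=15$, and the blow-up $Y\to X$ of $x$, with exceptional divisor $F_1$, starts a Sarkisov link
$$
X\longleftarrow Y\dashrightarrow Y_1\dashrightarrow Y'\longrightarrow B
$$
with the following properties.
\begin{enumerate}[(i)]
\item The map $Y\dashrightarrow Y_1$ is a flop, which lowers $F_1^3$ from $4$ to $1$.
\item The map $Y_1\dashrightarrow Y'$ is the flip of one irreducible curve. It consists of blowing up the singular point of $Y_1$, making an Atiyah flop, and blowing the exceptional divisor down to a smooth curve $\ell'$ in the smooth $3$-fold $Y'$. It lowers $(-K)^3$ from $\frac{29}2$ to $14$, and $K_{Y'}\cdot\ell'=1$.
\item The map $Y'\to B$ is the blow-up of a smooth curve $\Gamma$ of degree $6$ in the smooth quintic del Pezzo $3$-fold $B\subset\PP^6$. Its exceptional divisor is $E_1\equiv-K_{Y'}-2F_1$.
\end{enumerate}
\end{thm}

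This is the case $h=10$, $N=2$ of \cite[Theorem~0.3]{Tak02}, in which $e=3$, $n=1$ and $z=1$. In the preprint version see the Main Theorem, and Proposition~2.1 for the flip. Takagi's hypothesis that the Fano index is $\frac12$ holds because, by Riemann--Roch, a Cartier divisor numerically equivalent to $-K_X$ would have Euler characteristic $\frac{41}4$. The smoothness of $B$ and $\Gamma$ follows from that of $Y'$.

\begin{Lemma}\label{lem:trisecant}
The curve $\Gamma$ is rational, and $\ell'$ is the strict transform of a line $\ell\subset B$ which meets $\Gamma$ in a scheme of length $3$.
\end{Lemma}

\begin{proof}
From $14=(-K_{Y'})^3=40-24+2g(\Gamma)-2$ we get $g(\Gamma)=0$. Let $H_B$ be the hyperplane class of $B$. On $Y'$ we have $F_1\sim H_B-E_1$, so $F_1^3=5-18+10=-3$. Thus the flip lowers $F_1^3$ by $4$.

Choose $a\in\QQ$ such that $F_1+aK$ is trivial on the flipping curve. This class is pulled back from the base of the flip, so the flip preserves all triple products involving it. Hence the drop in $F_1^3$ is $a^3$ times the drop in $(-K)^3$. This gives $4=a^3/2$, so $a=2$ and $F_1\cdot\ell'=-2$. Since $H_B\sim-K_{Y'}-F_1$, we find $H_B\cdot\ell'=1$ and $E_1\cdot\ell'=3$.
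\end{proof}

Let $Q\subset\PP^4$ be a smooth quadric, with hyperplane class $H$. Let $\sH$ be the variety of smooth twisted cubics in $Q$, which is smooth and irreducible of dimension $9$ \cite{Per02}. For $\Gamma_i\in\sH$ we put $Q_i=Q\cap\langle\Gamma_i\rangle$.

\begin{Construction}\label{constr:config}
Let $F_2$ be the exceptional divisor of $\Bl_\ell B\to B$. By (ii) it is the only divisor with discrepancy $\frac12$ over $Y_1$, and hence over $Y$. So it is the exceptional divisor of the blow-up of the second singular point of $X$.

For any line $\ell\subset B$, the projection from $\ell$ identifies $\Bl_\ell B$ with the blow-up of $Q$ along a twisted cubic $\Gamma_2$; see \cite[Table~2, No.~26]{MM81} or \cite[\S3]{Fuj26}. If $E_2$ is the exceptional divisor over $\Gamma_2$, then
$$
H\sim H_B-F_2,\qquad E_2\sim H_B-2F_2,
$$
and $F_2\sim H-E_2$ is the strict transform of $Q_2$. By Lemma~\ref{lem:trisecant}, the strict transform of $\Gamma$ is a smooth rational curve $\Gamma_1\subset\Bl_{\Gamma_2}Q$ with
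$$
H\cdot\Gamma_1=3,\qquad E_2\cdot\Gamma_1=0.
$$
We call any pair $(\Gamma_1,\Gamma_2)$ with these properties a \emph{configuration}. We have attached to $(X,x)$ a configuration, well defined up to $\Aut(Q)$.

This configuration determines $(X,x)$. Indeed, the second extremal contraction of $\Bl_{\Gamma_2}Q$ recovers $B$, $\Gamma$ and $Y'$, and $F_1$ is the only member of $|H_B-E_1|$. Then $X=\Proj\bigoplus_mH^0(Y'\setminus F_1,-mK_{Y'})$, and $x$ is the center of $F_1$. In the same way, isomorphisms of pointed members correspond bijectively to isomorphisms of their configurations.
\end{Construction}

There are two kinds of configurations. If $\Gamma_1\not\subset E_2$, then $\Gamma_1$ misses $E_2$, and we have two disjoint twisted cubics in $Q$. Such pairs form an open subset of $\sH^2$, of dimension $18$. If $\Gamma_1\subset E_2$, then $\Gamma_1$ is a section of $E_2\to\Gamma_2$, given by a line subbundle of degree $0$ in $N_{\Gamma_2/Q}$. This normal bundle is globally generated of degree $7$, so $h^0(N_{\Gamma_2/Q})=9$. Hence configurations of the second kind depend on at most $9+8=17$ parameters.

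\begin{Proposition}\label{prop:moduli}
The reduced moduli stack of pointed members is irreducible of dimension $8$. Construction~\ref{constr:config} identifies a dense open part of it with a dense open part of $[\sH^2/\Aut(Q)]$.
\end{Proposition}

\begin{proof}
Let $\widetilde X$ be the blow-up of both singular points of $X$, and let $T$ be its tangent bundle. The two exceptional planes have normal bundle $\OO(-2)$, which has no cohomology. So they extend uniquely to any small deformation of $\widetilde X$, and contracting them identifies deformations of $\widetilde X$ with deformations of $X$. The smooth rational $3$-fold $\widetilde X$ has $c_1^3=14$, $c_1c_2=24$ and $c_3=8-b_3$. Moreover $h^3(T)=h^0(\Omega^1\otimes\Omega^3)=0$. Therefore the dimension of the stack at $(X,x)$ is at least
$$
h^1(T)-h^2(T)-h^0(T)=-\chi(T)=-\tfrac12c_1^3+\tfrac{19}{24}c_1c_2-\tfrac12c_3\geq8 .
$$

Construction~\ref{constr:config} is canonical, so it can be carried out in any family after stratifying the base. It is injective on isomorphism classes and preserves automorphism groups, so it preserves the dimensions of the strata. As $\dim\Aut(Q)=10$, the pointed members of the second kind form a locus of dimension at most $7$, which is nowhere dense. The others map injectively to the irreducible $8$-dimensional stack $[\sH^2/\Aut(Q)]$. Hence there is exactly one irreducible component, and its image is dense. Since we are in characteristic zero, the map is an isomorphism between dense open substacks.
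\end{proof}

We also need the anticanonical ring in terms of the cubics. Put $R_m=H^0(X,-mK_X)$.

\begin{Lemma}\label{lem:ring}
Suppose that $(X,x)$ corresponds to two disjoint twisted cubics, and let $W=\Bl_{\Gamma_1\cup\Gamma_2}Q$. Then $F_i\subset W$ is the strict transform of $Q_i$ for $i=1,2$, and
$$
R_m=H^0\bigl(W\setminus(F_1\cup F_2),-mK_W\bigr).
$$
Every element of $R_m$ has a pole of order at most $m/2$ along $F_1$ and $F_2$.
\end{Lemma}

\begin{proof}
We have already identified $F_2$. The image of $F_1$ in $B$ is a hyperplane section containing $\Gamma$, hence also the trisecant line $\ell$. So on $W$ the divisor $F_1$ lies in a member of $|H_B-E_1-F_2|=|H-E_1|$. The only such member is the strict transform of $Q_1$; here $\Gamma_2\not\subset Q_1$, since two twisted cubics on a quadric surface always meet.

By construction, the prime divisors of $W$ are those of $X$ together with $F_1$ and $F_2$. This gives the formula for $R_m$. The bound on the poles holds because $F_1$ and $F_2$ have discrepancy $\frac12$ over $X$.
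\end{proof}

From now on the pair $(\Gamma_1,\Gamma_2)\in\sH^2$ is general. In particular it comes from a pointed member, the surfaces $Q_1,Q_2$ and the conic $C=Q_1\cap Q_2$ are smooth, and each $\Gamma_i$ meets $C$ in three distinct points.

\section{Rationality of the moduli space}\label{sec:rat}

\begin{Proposition}\label{prop:invariants}
A general point of $\sH^2$ has trivial stabilizer in $\Aut(Q)$. The field $\CC(\sH^2)^{\Aut(Q)}$ is freely generated by eight functions
$$
\lambda,\ \mu,\ \alpha_1,\alpha_2,\alpha_3,\ \beta_1,\beta_2,\beta_3 .
$$
Exchanging the two cubics fixes $\lambda$ and $\mu$, and exchanges $\alpha_j$ with $\beta_j$.
\end{Proposition}

\begin{proof}
Fix a nondegenerate quadratic form $q$ in $y=(y_0,y_1,y_2)$. Splitting $\CC^5$ into the span of $C$ and its orthogonal complement, we find coordinates in which
$$
Q=\{z_1^2+\lambda z_1z_2+z_2^2=q(y)\},\qquad \langle\Gamma_1\rangle=\{z_2=0\},\qquad\langle\Gamma_2\rangle=\{z_1=0\}.
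$$
They are unique up to a common scalar, the group $\SO(q)=\PGL_2$, and the signs of $z_1$ and $z_2$. They identify each $Q_i$ with the surface $\{z^2=q(y)\}=\PP^1\times\PP^1$. On this surface $\PGL_2$ acts diagonally, and $z\mapsto-z$ exchanges the factors. So there is exactly one choice of signs for which both cubics have bidegree $(2,1)$.

Let $V_d$ be the space of forms of degree $d$ in two variables $u,v$. By the Clebsch--Gordan formula, the curves of bidegree $(2,1)$ are parametrized by
$$
P=\PP(V_2\otimes V_1)=\PP(V_3\oplus V_1).
$$
Thus the general orbits and stabilizers of $\Aut(Q)$ on $\sH^2$ are those of $\PGL_2$ on $\mathbb A^1_\lambda\times P\times P$, where the action on $\lambda$ is trivial. Exchanging the cubics fixes $\lambda$ and exchanges the two copies of $P$.

For $a\in\CC^4$ put $\gamma(a)=\bigl[\sum_{j=0}^3a_ju^{3-j}v^j,\ u\bigr]\in P$, and let $\sigma\in\PGL_2$ be the involution $(u,v)\mapsto(v,-u)$. The $V_1$-components of two general points of $P$ are independent, so we can make them proportional to $u$ and $v$. The pair then takes the form
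$$
\bigl(\gamma(a),\ \sigma\gamma(b)\bigr),
$$
and the only freedom left is the diagonal torus of $\PGL_2$. Exchanging the two points and applying $\sigma$ exchanges $a$ and $b$.

The substitution $(u,v)\mapsto(\epsilon u,\epsilon^{-1}v)$ multiplies $a_j$ by $\tau^{1-j}$ and $b_j$ by $\tau^{j-1}$, where $\tau=\epsilon^2$ is the coordinate on the torus. Since $a_0$ has weight $1$, the general stabilizer is trivial, and the invariants are freely generated by $\lambda$ and
\[
\mu=a_0b_0,\qquad \alpha_j=a_0^{j-1}a_j,\qquad\beta_j=b_0^{j-1}b_j\qquad(j=1,2,3).\qedhere
\]
\end{proof}

\begin{Corollary}\label{cor:rational}
A general member of the family has no nontrivial automorphisms, and $\FF$ is an irreducible rational variety of dimension $8$.
\end{Corollary}

\begin{proof}
By Proposition~\ref{prop:moduli}, the general pairs $(\Gamma_1,\Gamma_2)$ and $(\Gamma_2,\Gamma_1)$ both come from pointed members. These have the same underlying $3$-fold $X$, because the formula of Lemma~\ref{lem:ring} is symmetric. By Proposition~\ref{prop:invariants} they are not isomorphic and have no nontrivial automorphisms. So they are $X$ marked at each of its two singular points, and $\Aut(X)$ is trivial.

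It follows that $\CC(\FF)$ is the subfield of $\CC(\sH^2)^{\Aut(Q)}$ fixed by the exchange. This subfield is freely generated by
\[
\lambda,\qquad\mu,\qquad\alpha_j+\beta_j,\qquad(\alpha_1-\beta_1)(\alpha_j-\beta_j)\qquad(j=1,2,3).\qedhere
\]
\end{proof}

\section{K-stability: anticanonical sections on the quadric}\label{sec:setup}

Let $\pi\colon\widehat Q\to Q$ be the blow-up of $C$, with exceptional divisor $G$. The pencil of hyperplanes through $C$ defines a morphism $\widehat Q\to\PP^1$ and identifies $G$ with $C\times\PP^1$. A fiber $M\sim H-G$ maps isomorphically onto a hyperplane section of $Q$, which we also call $M$. Let $\widehat Q_1$ and $\widehat Q_2$ be the fibers given by $Q_1$ and $Q_2$, lying over $0$ and $\infty$, and set
$$
U=\widehat Q\setminus(\widehat Q_1\cup\widehat Q_2).
$$
We regard a nonzero $s\in R_m$ as a rational section of $\OO_Q(-mK_Q)=\OO_Q(3m)$, and denote its divisor on $Q$ by $D(s)$.

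\begin{Lemma}\label{lem:conic}
For every nonzero $s\in R_m$, the divisor $\pi^*D(s)$ is effective on $U$.
\end{Lemma}

\begin{proof}
By Lemma~\ref{lem:ring}, the $\QQ$-divisor $\Delta=D(s)+\frac m2(Q_1+Q_2)\equiv4mH$ is effective. Regularity of $s$ along $E_i$ means that $\mult_{\Gamma_i}D(s)\geq m$, so $\mult_{\Gamma_i}\Delta\geq\frac32m$. Put $k=\mult_C\Delta$. The coefficient of $G$ in $\pi^*D(s)$ is $k-m$, so we have to show that $k\geq m$.

The strict transform $\widehat\Delta\equiv(4m-k)H+kM$ does not contain $G$. It has multiplicity at least $\frac32m$ at the six points of $(\Gamma_1\cap C)\times\{0\}$ and $(\Gamma_2\cap C)\times\{\infty\}$, where the strict transforms of the cubics meet $G$. Let $\varphi$ be a rational function of degree $3$ on $C$ with zeros $\Gamma_1\cap C$ and poles $\Gamma_2\cap C$. The graphs of the nonzero scalar multiples of $\varphi$ contain the six points and cover a dense subset of $G$. A general such graph $\Lambda$ has $H\cdot\Lambda=2$ and $M\cdot\Lambda=3$, whence
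\[
9m\leq\widehat\Delta\cdot\Lambda=2(4m-k)+3k=8m+k.\qedhere
\]
\end{proof}

\begin{Lemma}\label{lem:divide}
Let $M\subset U$ be a fiber, and let $t$ be a section of $-K_Q$ with divisor $M+Q_1+Q_2$. Every nonzero $s\in R_m$ can be written uniquely as $s=t^is'$, where $0\leq i\leq m$ and $s'\in R_{m-i}$ restricts to a nonzero regular section of $\OO_M(3m-3i)$.
\end{Lemma}

\begin{proof}
The divisor $M+Q_1+Q_2$ has multiplicity exactly $1$ along each cubic. So $t\in R_1$, and its divisor on $X$ is the prime divisor $M$. Take $i=\ord_M(s)$. Then $s'=s/t^i$ is a nonzero element of $R_{m-i}$, which forces $i\leq m$. Its restriction to $M$ is nonzero, and is regular by Lemma~\ref{lem:conic}.
\end{proof}

\section{The real member}\label{sec:real}

Let $F$ be a prime divisor over $X$, with log discrepancy $A_X(F)$. For even $m$, let $s_1,\dots,s_N$ be a basis of $R_m$ adapted to the filtration by $\ord_F$. This means that each step of the filtration is spanned by part of the basis. The number
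$$
S_m(F)=\frac1{mN}\sum_{r=1}^N\ord_F\bigl(\dv_X(s_r)\bigr)
$$
does not depend on the adapted basis, and it converges to the expected vanishing order $S_X(F)$ as $m\to\infty$ \cite{BJ20}. We use the following case of \cite[Corollary~4.14]{Zhu21}, with ground field $\RR$ and trivial group.

\begin{thm}[Zhuang]\label{thm:zhuang}
Let $X$ be a complex klt Fano variety which is defined over $\RR$. If $A_X(F)>S_X(F)$ for every prime divisor $F$ over $X$ invariant under complex conjugation, then $X$ is K-polystable.
\end{thm}

\begin{Construction}\label{constr:real}
Let $Q=\{x_0^2+\dots+x_4^2=0\}$, with its usual real structure. The pairs $(\Gamma_1,\overline\Gamma_1)$ form the nonempty fixed locus of an antiholomorphic involution of the smooth irreducible variety $\sH^2$, so they are Zariski dense. We may therefore choose our general pair with $\Gamma_2=\overline\Gamma_1$. Let $X$ be the corresponding Fano $3$-fold.

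Conjugation acts on $W$ and exchanges $F_1$ and $F_2$. By Lemma~\ref{lem:ring} it acts on each $R_m$, so $X=\Proj\bigoplus_mR_m$ and the birational map $Q\dashrightarrow X$ are defined over $\RR$. So are $C$, $\widehat Q$ and the pencil of hyperplanes through $C$. Since the quadratic form is positive definite, every section of $Q$ by a real hyperplane or a real plane is smooth and has no real points.
\end{Construction}

\begin{Proposition}\label{prop:estimate}
Let $X$ be as in Construction~\ref{constr:real}, and let $F$ be a prime divisor over $X$ invariant under conjugation. Then
$$
A_X(F)-S_X(F)\geq\tfrac1{10}A_{\widehat Q}(F)>0 .
$$
\end{Proposition}

\begin{proof}
\emph{The flag.} The center of $F$ on $\widehat Q$ is irreducible and invariant under conjugation. Its image in the pencil is therefore either a real member or the whole pencil. In both cases the center contains a point $p$ of a real fiber $M$. We have $M\subset U$, because $Q_1$ and $Q_2$ are not real. Moreover $p\neq\bar p$, and the line through these two points is real. Choose a real plane in $\langle M\rangle$ containing this line. It cuts out a smooth real conic $L\subset M$ through $p$ and $\bar p$.

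\smallskip
\emph{The count.} Let $R_m^\RR$ be the real vector space of sections fixed by conjugation. To a nonzero $s\in R_m^\RR$ we attach a triple $\nu(s)=(i,j,k)$ of nonnegative integers. Write $s=t^is'$ as in Lemma~\ref{lem:divide}, with $t$ real, and let $j$ be the order of $s'|_M$ along $L$. Divide $s'|_M$ by the $j$-th power of a real linear equation of $L$, and restrict to $L$. The result is a nonzero real section $s''$ of a line bundle of degree $2(3m-3i-j)$. Let $k$ be its order at $p$. Since $s''$ also has order $k$ at $\bar p$, we obtain
\begin{equation}\label{eq:simplex}
3i+j+k\leq3m .
\end{equation}

The lexicographic order of the triples defines a filtration of $R^\RR_m$. Each graded piece embeds $\RR$-linearly in $\CC$ through the leading coefficient of $s''$ at $p$, so it has dimension at most $2$. The filtration by $\ord_F$ is also defined over $\RR$, since $F$ is invariant. Two filtrations of a finite-dimensional vector space always have a common adapted basis; see \cite[Lemma~3.1]{AZ22}. Let $s_1,\dots,s_N$ be such a basis of $R_m^\RR$, and put
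$$
(a,b,c)=\frac1{mN}\sum_{r=1}^N\nu(s_r).
$$

Each lattice point of the simplex \eqref{eq:simplex} occurs at most twice among the $\nu(s_r)$. The simplex lies in the nonnegative octant, and it has volume $\frac32m^3$ and barycenter $m(\frac14,\frac34,\frac34)$. Also $N=\frac{15}6m^3+O(m^2)$. Hence, coordinate by coordinate,
$$
(a,b,c)\leq\frac{2\cdot\frac32}{\frac{15}6}\Bigl(\frac14,\frac34,\frac34\Bigr)+O\Bigl(\frac1m\Bigr)
=\Bigl(\frac3{10},\frac9{10},\frac9{10}\Bigr)+O\Bigl(\frac1m\Bigr).
$$
Fix a rational number $\kappa>\frac9{10}$. For all large even $m$ we then have $a\leq\frac13$ and $a,b,c\leq\kappa$.

\smallskip
\emph{Adjunction.} Let $D_X=\frac1{mN}\sum\dv_X(s_r)$ and $D_Q=\frac1{mN}\sum D(s_r)$. Multiplied by $mN$, the divisors $D_X$ and $\pi^*D_Q-G$ are the divisors on $X$ and $\widehat Q$ of the same rational pluri-anticanonical section $s_1\cdots s_N$. So the pairs $(X,D_X)$ and $(\widehat Q,\pi^*D_Q-G)$ have the same log discrepancies, and
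\begin{equation}\label{eq:crepant}
A_X(F)-S_m(F)=A_{\widehat Q}(F)-\ord_F(\pi^*D_Q-G).
\end{equation}
Put $D'=\frac1{mN}\sum\pi^*D(s_r')$, which is effective on $U$ by Lemma~\ref{lem:conic}. Since $\pi^*D(t)=M+\widehat Q_1+\widehat Q_2+3G$, on $U$ we have
\begin{equation}\label{eq:compare}
\pi^*D_Q-G=aM+D'-(1-3a)G\leq aM+D' .
\end{equation}

By the definition of $\nu$, the divisor $D'$ does not contain $M$, and $D'|_M=bL+D''$, where $D''$ is effective, does not contain $L$, and has local intersection number $c$ with $L$ at $p$. We apply inversion of adjunction \cite[Theorem~5.50]{KM98} twice. Since $c\leq\kappa$, the pair $(M,L+\kappa^{-1}D'')$ is log canonical at $p$. Since $b\leq\kappa$, so is $(M,\kappa^{-1}D'|_M)$, and hence so is $(U,M+\kappa^{-1}D')$. As $a\leq\kappa$ and the center of $F$ contains $p$, this gives
$$
\ord_F(aM+D')\leq\kappa A_{\widehat Q}(F).
$$
By \eqref{eq:crepant} and \eqref{eq:compare} we get $A_X(F)-S_m(F)\geq(1-\kappa)A_{\widehat Q}(F)$. Now let $m\to\infty$, and then $\kappa\to\frac9{10}$.
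\end{proof}

\begin{Corollary}\label{cor:stable}
The $3$-fold $X$ of Construction~\ref{constr:real} is K-stable, and so is a general member of $\FF$.
\end{Corollary}

\begin{proof}
By Theorem~\ref{thm:zhuang} and Proposition~\ref{prop:estimate}, $X$ is K-polystable. Its automorphism group is trivial by Corollary~\ref{cor:rational}, so it is K-stable. K-stability is equivalent to uniform K-stability \cite{LXZ22}, which is a Zariski open condition in $\QQ$-Gorenstein families of klt Fano varieties \cite{BL22}. Since $\FF$ is irreducible, its general member is K-stable.
\end{proof}

Corollaries~\ref{cor:rational} and~\ref{cor:stable} together prove the Theorem.

\end{document}
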